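\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Representing conditional nonlinear expectations]{A short proof of the representation of conditional nonlinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bartl characterizes, by two monotone continuity conditions, the conditional sublinear expectations on a Polish space which are suprema over compact convex sets of probabilities that live on atoms and have an analytic graph. We give a short proof of this theorem and of its convex version from textbook facts. Neither the unconditional theorem nor the capacitability theorem is assumed, and no minimax theorem, tightness argument or extension of continuous functions is needed. The functional is moved to a compact space, where one comparison lemma reduces the problem to the Riesz representation theorem. In addition, the dual description of the tower property is shown to hold without the extra regularity under which it was known.
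\end{abstract}

\maketitle

\section{Introduction}

On a compact metric space, every positive linear functional on the continuous functions is an integral. The aim of this article is to show that the representation of conditional nonlinear expectations is only a few steps away from this fact.

Throughout, $\cF$ is the Borel $\sigma$-field of a Polish space $\Omega$, and $\fP(\Omega)$ is the space of probabilities on $\cF$ with the weak topology. For a $\sigma$-field $\cA$, the cone of bounded $\cA$-upper semianalytic functions is called $\cL(\cA)$; see Appendix \ref{app}. For an increasing map $I$ defined on $\cL(\cF)$ consider the following conditions, in which all limits are pointwise.
\begin{itemize}
\item[(A)] If $X_n\in C_b(\Omega)$ and $X_n\downarrow X\in\cL(\cF)$, then $I(X_n)\downarrow I(X)$.
\item[(B)] If $X_n\in\cL(\cF)$ and $X_n\uparrow X\in\cL(\cF)$, then $I(X_n)\uparrow I(X)$.
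\end{itemize}
The unconditional prototype goes back to \cite{choquet}; for this form see \cite[Section 2]{bck}.

\begin{theorem*}[Choquet]
An increasing sublinear functional $\cE\colon\cL(\cF)\to\R$ which fixes the constants satisfies \textup{(A)} and \textup{(B)} exactly when $\cE(\cdot)=\sup_{P\in\cP}E_P[\cdot]$ for some compact convex set $\cP\subset\fP(\Omega)$.
\end{theorem*}

Now fix a countably generated $\sigma$-field $\cG\subset\cF$. Its atom at $\omega$, the smallest set in $\cG$ containing $\omega$, is denoted by $[\omega]_\cG$. A conditional sublinear expectation is an increasing sublinear map $\cE(\cdot|\cG)\colon\cL(\cF)\to\cL(\cG)$ which is the identity on $\cL(\cG)$. The following is the main theorem of \cite{bartl}. For trivial $\cG$ it is the theorem above.

\begin{theorem}[{\cite[Theorem 1.1]{bartl}}]\label{thm:main}
For a conditional sublinear expectation $\cE(\cdot|\cG)$, the following are equivalent.
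\begin{itemize}
\item[(i)] $\cE(\cdot|\cG)$ satisfies \textup{(A)} and \textup{(B)}.
\item[(ii)] There are nonempty compact convex sets $\cP_\cG(\omega)\subset\fP(\Omega)$, consisting of probabilities concentrated on $[\omega]_\cG$, such that the graph $\{(\omega,P):P\in\cP_\cG(\omega)\}$ is $\cG\otimes\cB(\fP(\Omega))$-analytic and
\[
\cE(X|\cG)(\omega)=\sup_{P\in\cP_\cG(\omega)}E_P[X]\qquad(\omega\in\Omega,\ X\in\cL(\cF)).
\]
\end{itemize}
\end{theorem}

The only earlier proof known to us is the original one. It begins by applying, at each $\omega$, the unconditional result \cite[Theorem 2.2 and Remark 2.4]{bck}, which is reached in three stages. Continuous functions and compactness are treated with the Hahn--Banach, Daniell--Stone and Banach--Alaoglu theorems. Upper semicontinuous functions require Fan's minimax theorem. Upper semianalytic functions require a functional capacitability theorem, deduced from Choquet's abstract theorem by building an outer capacity on $\Omega\times[-\infty,+\infty]$. Analyticity of the graph is then proved in \cite{bartl} by a separate approximation, which uses a change of metric, Prokhorov's theorem and Kat\v{e}tov's extension theorem. The converse uses the minimax theorem once more.

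Here $\Omega$ is first embedded in a compact metric space $K$, and the whole functional is regarded as acting on upper semianalytic functions on $K$. The Hahn--Banach and Riesz theorems represent it on $C(K)$. A comparison lemma, proved directly with an explicit sequence of Lipschitz functions, passes from continuous to upper semianalytic functions in one stage. The remaining assertions then need almost no work. The graph is analytic because $C(K)$ is separable. The values are compact because they are closed in $\fP(K)$. Finally, testing with $1_{K\setminus[\omega]_\cG}$ shows that the representing measures live on the atom, which also brings them back to $\Omega$.

The countable formula for the representing sets obtained on the way has a further use. For $Q\in\fP(\Omega)$ and a $\cG$-universally measurable $R\colon\Omega\to\fP(\Omega)$, put $Q\otimes R:=\int R(\omega)\,Q(d\omega)$. Let $\cP\otimes\cP_\cG$ be the set of all such measures with $Q\in\cP$ and $R(\omega)\in\cP_\cG(\omega)$ for $Q$-almost all $\omega$.

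\begin{theorem}\label{thm:tower.sub}
Let $\cE(\cdot)$ and $\cE(\cdot|\cG)$ be represented by $\cP$ and $\cP_\cG$ as in the two theorems above. Then $\cE(\cdot)=\cE(\cE(\cdot|\cG))$ is equivalent to $\cP=\cP\otimes\cP_\cG$.
\end{theorem}

This is \cite[Theorem 1.2]{bartl} with two hypotheses removed, namely that $\cE(X|\cG)$ is $\cG$-measurable for $X\in C_b(\Omega)$ and that $\cG$ is generated by a continuous map. It is a supplement and plays no role in the proof of Theorem \ref{thm:main}.

\vspace{0.5em}

Several ingredients are borrowed. Delbaen \cite{delbaen} studies convex functionals on $C_b(\Omega)$ through a metric compactification. He observes that their conjugates can be computed on $C(K)$ and, under continuity from above, are infinite at measures charging $K\setminus\Omega$. The nested compact sets in the proof of Lemma \ref{lem:sup} also appear there. Denk, Kupper and Nendel \cite[Section 3]{dkn} compare unconditional expectations on bounded measurable functions, and obtain a representation from uniqueness, by invoking the capacitability theorem. The recursive choice of bounds in $\N^\N$ in Lemma \ref{lem:comparison} is the classical idea behind that theorem, see \cite{choquet} and \cite[Theorem 30.13]{kechris}, and the Lipschitz functions used there are a variant of the Pasch--Hausdorff envelope. Our contribution is the direct proof of the comparison and the way these ideas are combined in the conditional setting. For capacities depending on a parameter see \cite{dm}, and for the construction of conditional sublinear expectations from analytic graphs see \cite{nvh}. Bartl's results are the basis of the path space theory of Criens and Kupper \cite{ck}, who include the first of the two hypotheses just mentioned among their axioms.

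\vspace{0.5em}

Section \ref{sec:rep} contains the whole proof of Theorem \ref{thm:main}, carried out for convex functionals. Section \ref{sec:tower} treats the tower property. The standard facts (F1)--(F5) that are used are stated in Appendix \ref{app}.

\section{Main results}

For a Polish space $S$ with Borel $\sigma$-field $\cB(S)$, abbreviate $\cL(S):=\cL(\cB(S))$. Conditions (A) and (B) for a functional on $\cL(S)$ are read with $S$ in place of $\Omega$. The sublevel sets of a function $\alpha$ are the sets $\{\alpha\le c\}$ with $c\in\R$. We write $a\vee b:=\max\{a,b\}$ and $\sup\emptyset:=-\infty$.

\begin{definition}
A \emph{conditional nonlinear expectation} is an increasing convex map $\cE(\cdot|\cG)\colon\cL(\cF)\to\cL(\cG)$ which is the identity on $\cL(\cG)$. For trivial $\cG$ it is called a nonlinear expectation and written $\cE(\cdot)$.

A \emph{penalty} is a $\cG\otimes\cB(\fP(\Omega))$-lower semianalytic function $\alpha_\cG\colon\Omega\times\fP(\Omega)\to[0,+\infty]$ such that, for all $\omega$, one has $\inf_P\alpha_\cG(\omega,P)=0$, and $P([\omega]_\cG)=1$ whenever $\alpha_\cG(\omega,P)$ is finite.
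\end{definition}

\subsection{Continuity and representation}\label{sec:rep}

The convex form of Theorem \ref{thm:main} reads as follows. It is \cite[Theorem 2.6]{bartl}, except that the last assertion does not require $\alpha_\cG(\omega,\cdot)$ to be convex.

\begin{theorem}\label{thm:convex}
If a conditional nonlinear expectation $\cE(\cdot|\cG)$ satisfies \textup{(A)} and \textup{(B)}, then
\begin{equation}\label{eq:rep}
\cE(X|\cG)(\omega)=\sup_{P\in\fP(\Omega)}\big(E_P[X]-\alpha_\cG(\omega,P)\big)\qquad(\omega\in\Omega,\ X\in\cL(\cF))
\end{equation}
for a penalty $\alpha_\cG$ such that each $\alpha_\cG(\omega,\cdot)$ is convex with compact sublevel sets.

Conversely, for any penalty $\alpha_\cG$, formula \eqref{eq:rep} defines a conditional nonlinear expectation satisfying \textup{(B)}. It satisfies \textup{(A)} if each $\alpha_\cG(\omega,\cdot)$ has compact sublevel sets.
\end{theorem}

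The proof uses two lemmas.

\begin{lemma}\label{lem:sup}
Let $S$ be Polish and let $\alpha\colon\fP(S)\to[0,+\infty]$ have infimum $0$. Then $J(X):=\sup_P(E_P[X]-\alpha(P))$ is increasing and convex on $\cL(S)$, fixes the constants and satisfies \textup{(B)}. If $\alpha$ has compact sublevel sets, then $J$ satisfies \textup{(A)}.
\end{lemma}

\begin{proof}
The first three properties are clear, and (B) follows from monotone convergence by exchanging two suprema. For (A), let $C_b(S)\ni X_n\downarrow X\in\cL(S)$ and $c<\inf_nJ(X_n)$. The sets $\{P:E_P[X_n]-\alpha(P)\ge c\}$ are nonempty, closed and decreasing, and lie in the compact set $\{\alpha\le\|X_1\|_\infty-c\}$. So they have a common point $P$, and monotone convergence gives $J(X)\ge E_P[X]-\alpha(P)\ge c$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $(S,d)$ be Polish and let $I,J\colon\cL(S)\to\R$ be increasing. Suppose that $I$ satisfies \textup{(B)} and $J$ satisfies \textup{(A)}. If $I\le J$ on $C_b(S)$, then $I\le J$ on $\cL(S)$.
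\end{lemma}

\begin{proof}
Fix $X\in\cL(S)$ and $c<I(X)$, and put $m:=\inf X$. The set
\[
H:=\{(x,t)\in S\times\R:t<X(x)\}=\bigcup_{q\in\Q}\{X\ge q\}\times(-\infty,q)
\]
is analytic, so by (F2) it is the range of a continuous map $(\pi,h)\colon\N^\N\to S\times\R$. For closed $B\subset\N^\N$ define
\[
X_B(x):=m\vee\sup\{h(z):z\in B,\ \pi(z)=x\}.
\]
Then $X_B\in\cL(S)$, because $m\le X_B\le X$ and $\{X_B>t\}=\pi(B\cap\{h>t\})$ for $t\ge m$. Moreover $X_{\N^\N}=X$, and $X_{B\cap\{z_k\le n\}}\uparrow X_B$ as $n\to\infty$ for every $k$. Hence (B) allows us to choose $n_1,n_2,\dots$ successively such that
\[
I(X_{B_k})>c,\qquad\text{where }B_k:=\{z\in\N^\N:z_1\le n_1,\dots,z_k\le n_k\}.
\]
The functions
\[
f_k(x):=m\vee\sup_{z\in B_k}\big(h(z)-k\,d(x,\pi(z))\big)
\]
are bounded and Lipschitz, satisfy $f_k\ge X_{B_k}$, and decrease to a bounded Borel function $Y$.

We claim that $Y\le X$. If $Y(x)>X(x)$ for some $x$, there are $z^k\in B_k$ with
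\[
h(z^k)-k\,d(x,\pi(z^k))>X(x)\qquad\text{for all }k.
\]
As $h$ is bounded above, $\pi(z^k)\to x$. As $z^k_i\le n_i$ for $k\ge i$, a subsequence of $(z^k)$ converges to some $z\in\N^\N$. Then $\pi(z)=x$ and $h(z)\ge X(x)$, which contradicts $(\pi(z),h(z))\in H$. This proves the claim, and (A) yields
\[
J(X)\ge J(Y)=\inf_kJ(f_k)\ge\inf_kI(f_k)\ge\inf_kI(X_{B_k})\ge c.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:convex}]
Assume (A) and (B). By (F3), regard $\Omega$ as a Borel subspace of a compact metric space $K$, and $\fP(\Omega)$ as the subspace $\{P:P(\Omega)=1\}$ of $\fP(K)$. For $\omega\in\Omega$, $X\in\cL(K)$ and $P\in\fP(K)$ put
\[
I_\omega(X):=\cE(X|_\Omega\,|\,\cG)(\omega),\qquad
\alpha_\omega(P):=\sup_{f\in C(K)}\big(E_P[f]-I_\omega(f)\big).
\]
The functional $I_\omega$ is increasing and convex, fixes the constants, and satisfies (A) and (B) on $K$. The function $\alpha_\omega$ is nonnegative, convex and lower semicontinuous. Since $\fP(K)$ is compact, so are the sublevel sets of $\alpha_\omega$.

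\emph{Step 1: representation on $K$.} We show that
\begin{equation}\label{eq:K}
I_\omega(X)=\sup_{P\in\fP(K)}\big(E_P[X]-\alpha_\omega(P)\big)\qquad(X\in\cL(K)).
\end{equation}
First let $X=f\in C(K)$. Then ``$\ge$'' holds by the definition of $\alpha_\omega$. By the Hahn--Banach theorem there is a linear functional $\ell$ on $C(K)$ with
\[
\ell(g)\le I_\omega(f+g)-I_\omega(f)\qquad(g\in C(K)).
\]
It satisfies $\ell(g)\le0$ for $g\le0$, and $t\ell(1)\le t+2\|f\|_\infty$ for all $t\in\R$, so that $\ell(1)=1$. By the Riesz theorem, $\ell=E_P[\cdot]$ for some $P\in\fP(K)$. The displayed inequality now says that the supremum defining $\alpha_\omega(P)$ is attained at $f$. This proves \eqref{eq:K} on $C(K)$, and $f=0$ gives $\inf\alpha_\omega=0$. By Lemma \ref{lem:sup}, the right side of \eqref{eq:K} is also increasing and satisfies (A) and (B). Lemma \ref{lem:comparison}, applied in both directions, extends \eqref{eq:K} to $\cL(K)$.

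\emph{Step 2: return to $\Omega$.} Let $N:=K\setminus[\omega]_\cG$ and $t>0$. The restriction of $t1_N$ to $\Omega$ is $\cG$-measurable and vanishes at $\omega$. Hence \eqref{eq:K} gives
\[
tP(N)-\alpha_\omega(P)\le I_\omega(t1_N)=0 .
\]
Letting $t\to\infty$ shows that $P([\omega]_\cG)=1$ whenever $\alpha_\omega(P)$ is finite. In particular, the compact sublevel sets of $\alpha_\omega$ lie in $\fP(\Omega)$. Put $\alpha_\cG(\omega,P):=\alpha_\omega(P)$ for $P\in\fP(\Omega)$. Every $X\in\cL(\cF)$, extended by zero, belongs to $\cL(K)$, so \eqref{eq:K} becomes \eqref{eq:rep}.

\emph{Step 3: measurability.} Let $D\subset C(K)$ be countable and dense. Given $f\in C(K)$, take $g_n\in D$ within distance $1/n$ of $f-1/n$. Then $E_P[g_n]\to E_P[f]$, and $I_\omega(g_n)\le I_\omega(f)$ because $g_n\le f$. Therefore
\begin{equation}\label{eq:D}
\alpha_\cG(\omega,P)=\sup_{g\in D}\big(E_P[g]-\cE(g|_\Omega\,|\,\cG)(\omega)\big).
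\end{equation}
Each term is a continuous function of $P$ minus a $\cG$-upper semianalytic function of $\omega$. By (F1), $\alpha_\cG$ is $\cG\otimes\cB(\fP(\Omega))$-lower semianalytic. This proves the first part.

\emph{The converse.} Let $\alpha_\cG$ be a penalty. Lemma \ref{lem:sup}, applied at each $\omega$, gives monotonicity, convexity, the bound $|\cE(X|\cG)|\le\|X\|_\infty$, and the assertions about (A) and (B). A function $X\in\cL(\cG)$ is constant on atoms, so $\cE(X|\cG)=X$. Finally, for $X\in\cL(\cF)$ the set $\{\cE(X|\cG)>c\}$ is the projection onto $\Omega$ of $\{(\omega,P):E_P[X]-\alpha_\cG(\omega,P)>c\}$, and hence is $\cG$-analytic by (F1) and (F4).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Assume (i). The map $f\mapsto E_P[f]-I_\omega(f)$ is now positively homogeneous, so the penalty just constructed takes only the values $0$ and $+\infty$. Thus (ii) holds with $\cP_\cG(\omega):=\{\alpha_\cG(\omega,\cdot)\le0\}$, whose graph is $\{\alpha_\cG\le0\}$. Conversely, (ii) implies (i) by Lemma \ref{lem:sup}, with $\alpha:=0$ on $\cP_\cG(\omega)$ and $\alpha:=+\infty$ elsewhere.
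\end{proof}

\begin{remark}\label{rem:unique}
The penalty constructed above satisfies
\begin{equation}\label{eq:conj}
\alpha_\cG(\omega,P)=\sup_{X\in\cL(\cF)}\big(E_P[X]-\cE(X|\cG)(\omega)\big),
\end{equation}
and the same holds with $C_b(\Omega)$ in place of $\cL(\cF)$. Indeed, ``$\le$'' follows from its definition and ``$\ge$'' from \eqref{eq:rep}. So it is the penalty found in \cite{bartl}. By the Fenchel--Moreau theorem it is the only one in \eqref{eq:rep} which is convex and lower semicontinuous in $P$. In particular, the sets in Theorem \ref{thm:main} are unique.
\end{remark}

\subsection{The tower property}\label{sec:tower}

Let $\cE(\cdot)$ and $\cE(\cdot|\cG)$ be a nonlinear expectation and a conditional one, both satisfying (A) and (B), with penalties $\alpha$ and $\alpha_\cG$ as in Remark \ref{rem:unique}. For $P\in\fP(\Omega)$ with regular conditional probability $P_\cG$ given $\cG$, put
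\[
\beta(P):=\sup_{Y\in\cL(\cG)}\big(E_P[Y]-\cE(Y)\big),\qquad
\delta(P):=\beta(P)+E_P[\alpha_\cG(\cdot,P_\cG(\cdot))].
\]
The integrand is $\cG$-universally measurable by \eqref{eq:D}. Further, $0\le\beta\le\alpha$, and $\beta(P)$ depends only on the restriction of $P$ to $\cG$.

\begin{theorem}\label{thm:tower}
Let $T(\cdot):=\cE(\cE(\cdot|\cG))$. Then $\cE\le T$ if and only if $\alpha\ge\delta$, and $\cE\ge T$ if and only if $\alpha\le\delta$.
\end{theorem}

The argument is that of \cite[Lemma 2.9 and Theorem 2.11]{bartl} with one change. The majorants $G_i$ below make it unnecessary to assume that $\cE(X|\cG)$ is $\cG$-measurable for continuous $X$.

\begin{proof}
By \eqref{eq:rep} and \eqref{eq:conj}, $\cE$ and $\alpha$ are conjugate to each other. Conjugation reverses inequalities, so it suffices to prove
\begin{equation}\label{eq:T}
T(X)=\sup_{P\in\fP(\Omega)}\big(E_P[X]-\delta(P)\big),\qquad
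\delta(P)=\sup_{X\in\cL(\cF)}\big(E_P[X]-T(X)\big).
\end{equation}
In both formulas ``$\ge$'' holds, because
\[
E_P[X]=E_P\big[E_{P_\cG}[X]\big]\le E_P[\cE(X|\cG)]+E_P[\alpha_\cG(\cdot,P_\cG(\cdot))]\le T(X)+\delta(P).
\]

For the first formula, fix $X$ and $\varepsilon>0$. Choose $Q$ with $E_Q[\cE(X|\cG)]-\alpha(Q)>T(X)-\varepsilon$. By (F1) there is a bounded $\cG$-measurable $Z\le\cE(X|\cG)$ with equality $Q$-almost surely. By (F4) and (F5) there is a $\cG$-universally measurable $R\colon\Omega\to\fP(\Omega)$ such that
\[
E_{R(\omega)}[X]-\alpha_\cG(\omega,R(\omega))>Z(\omega)-\varepsilon\qquad(\omega\in\Omega).
\]
Each $R(\omega)$ is concentrated on $[\omega]_\cG$. Hence $P:=Q\otimes R$ agrees with $Q$ on $\cG$, and $P_\cG=R$ outside a null set in $\cG$. As $\beta(P)=\beta(Q)\le\alpha(Q)$, integration gives $E_P[X]-\delta(P)\ge T(X)-2\varepsilon$.

For the second formula, fix $P$ and let $g_1,g_2,\dots$ be the restrictions to $\Omega$ of the functions in $D$. By (F1) there are bounded $\cG$-measurable $G_i$ with $G_i\ge\cE(g_i|\cG)$ everywhere and equality $P$-almost surely. Put $U_i:=E_{P_\cG}[g_i]-G_i$, so that $\sup_iU_i=\alpha_\cG(\cdot,P_\cG(\cdot))$ almost surely by \eqref{eq:D}. Given $n\in\N$ and $Y\in\cL(\cG)$, partition $\Omega$ into $A_1,\dots,A_n\in\cG$ with $U_i=\max_{j\le n}U_j$ on $A_i$, and set
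\[
X:=Y+\sum_{i=1}^n1_{A_i}(g_i-G_i)\in\cL(\cF).
\]
For $\omega\in A_i$ one has $X=g_i+Y(\omega)-G_i(\omega)$ on $[\omega]_\cG$. So \eqref{eq:rep} gives $\cE(X|\cG)\le Y$ everywhere, and therefore
\[
E_P[X]-T(X)\ge E_P[Y]-\cE(Y)+E_P\Big[\max_{i\le n}U_i\Big].
\]
By monotone convergence, the supremum of the right side over $n$ and $Y$ is $\delta(P)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tower.sub}]
By Remark \ref{rem:unique}, $\alpha$ and $\alpha_\cG(\omega,\cdot)$ vanish on $\cP$ and $\cP_\cG(\omega)$, respectively, and are infinite elsewhere. Every $P\in\cP\otimes\cP_\cG$ satisfies $E_P[\cdot]\le T(\cdot)$, and the measures $Q\otimes R$ constructed for the first formula in \eqref{eq:T} belong to this set. Hence $T(\cdot)=\sup_{P\in\cP\otimes\cP_\cG}E_P[\cdot]$, and $\cP=\cP\otimes\cP_\cG$ implies $\cE=T$.

Conversely, let $\cE=T$. Then $\cP\otimes\cP_\cG\subset\cP$ by \eqref{eq:conj} applied to $\cE(\cdot)$. If $P\in\cP$, then $\delta(P)=0$ by Theorem \ref{thm:tower}. Thus $P_\cG(\cdot)\in\cP_\cG(\cdot)$ almost surely, and $P=P\otimes P_\cG\in\cP\otimes\cP_\cG$.
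\end{proof}

\appendix

\section{Analytic sets and probabilities}\label{app}

Given a $\sigma$-field $\cA$, the $\cA$-analytic sets are those of the form $\bigcup_{z\in\N^\N}\bigcap_kA_{z_1,\dots,z_k}$ with all $A_{z_1,\dots,z_k}\in\cA$. It is immediate that they are unions of atoms, and that preimages of analytic sets under measurable maps are analytic. A function $X$ is $\cA$-upper semianalytic if all sets $\{X\ge c\}$, $c\in\R$, are $\cA$-analytic, and lower semianalytic if $-X$ is upper semianalytic.

The Hahn--Banach theorem is used in the following form: a real-valued convex function on a vector space which vanishes at $0$ dominates a linear functional. Apart from this, Theorem \ref{thm:main} needs only (F1)--(F3) below. Fact (F4) enters in the converse part of Theorem \ref{thm:convex}, and (F5) only in Section \ref{sec:tower}.

\begin{itemize}
\item[(F1)] The $\cA$-analytic sets include $\cA$, are stable under countable unions and intersections, and are $\cA$-universally measurable \cite[Section 1.10]{bogachev}. Consequently, $\{X>c\}$ may replace $\{X\ge c\}$ above, and finite sums and countable infima of upper semianalytic functions with values in $[-\infty,+\infty)$ are upper semianalytic. Also, given a probability on $\cA$, each $X\in\cL(\cA)$ lies between two bounded $\cA$-measurable functions which agree almost surely.

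\item[(F2)] In a Polish space, every nonempty analytic set is a continuous image of $\N^\N$, and every continuous image of a Borel subset of $\N^\N$ is analytic \cite[Section 7.6]{bs}.

\item[(F3)] A Polish space $\Omega$ is homeomorphic to a $G_\delta$ subset of a compact metric space $K$ \cite[Theorem 4.14]{kechris}. The space $C(K)$ is separable, $\fP(K)$ is compact, and each positive linear functional $\ell$ on $C(K)$ with $\ell(1)=1$ is integration against some $P\in\fP(K)$. By the portmanteau theorem, the natural map from $\fP(\Omega)$ onto $\{P\in\fP(K):P(\Omega)=1\}$ is a homeomorphism. See \cite[Sections 4 and 17]{kechris}.

\item[(F4)] For $X\in\cL(\cF)$, the function $P\mapsto E_P[X]$ is upper semianalytic on the Polish space $\fP(\Omega)$ \cite[Proposition 7.48]{bs}. For Polish $S$, the projection of an $\cA\otimes\cB(S)$-analytic set onto the first factor is $\cA$-analytic \cite[Corollary 6.10.10]{bogachev}.

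\item[(F5)] If that projection is the whole first factor, then the set contains the graph of an $\cA$-universally measurable map into $S$ \cite[Theorem 6.9.12]{bogachev}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bartl}
D.~Bartl.
\newblock Conditional nonlinear expectations.
\newblock {\em Stochastic Processes and their Applications}, 130(2):785--805, 2020. arXiv:1612.09103.

\bibitem{bck}
D.~Bartl, P.~Cheridito, and M.~Kupper.
\newblock Robust expected utility maximization with medial limits.
\newblock {\em Journal of Mathematical Analysis and Applications}, 471(1--2):752--775, 2019.

\bibitem{bs}
D.~Bertsekas and S.~Shreve.
\newblock {\em Stochastic Optimal Control: The Discrete Time Case}.
\newblock Academic Press, 1978.

\bibitem{bogachev}
V.~Bogachev.
\newblock {\em Measure Theory}, Volumes I and II.
\newblock Springer, 2007.

\bibitem{choquet}
G.~Choquet.
\newblock Forme abstraite du th\'eor\`eme de capacitabilit\'e.
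\newblock {\em Annales de l'institut Fourier}, 9:83--89, 1959.

\bibitem{ck}
D.~Criens and M.~Kupper.
\newblock Representation theorems for convex expectations and semigroups on path space.
\newblock arXiv:2503.10572, 2025.

\bibitem{delbaen}
F.~Delbaen.
\newblock Convex increasing functionals on $C_b(X)$ spaces.
\newblock arXiv:2209.08140, 2022.

\bibitem{dm}
C.~Dellacherie and P.-A.~Meyer.
\newblock {\em Probabilities and Potential C}.
\newblock North-Holland, 1988.

\bibitem{dkn}
R.~Denk, M.~Kupper, and M.~Nendel.
\newblock Kolmogorov-type and general extension results for nonlinear expectations.
\newblock {\em Banach Journal of Mathematical Analysis}, 12(3):515--540, 2018.

\bibitem{kechris}
A.~Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{nvh}
M.~Nutz and R.~van Handel.
\newblock Constructing sublinear expectations on path space.
\newblock {\em Stochastic Processes and their Applications}, 123(8):3100--3121, 2013.

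\end{thebibliography}

\end{document}
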